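\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RF}{D^\alpha_\theta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
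\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Traveling wave solutions of arbitrary amplitude for systems of nonlocal viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of conservation laws with a convex entropy whose dissipation is a Riesz-Feller operator of order $\alpha>1$ or a general dissipative-dispersive Fourier multiplier. Earlier constructions of traveling waves treat special scalar models and use a comparison principle or causality. We prove that the homological criterion which yields shock profiles for ordinary viscosity yields them for all of these operators, with no restriction on the amplitude. As consequences, we obtain profiles for strong Lax shocks, bores of every height for the Benjamin-Ono-Burgers and Whitham-Burgers equations, and shock layers at every Mach number for an ideal gas with fractional viscosity and heat conduction. For an isentropic gas we also prove that profiles of any amplitude are asymptotically stable, with an algebraic decay rate.

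\smallskip\noindent
\textbf{keywords:} systems of conservation laws, Riesz-Feller operator, shock structure, traveling wave solutions, Morse theory, asymptotic stability
\end{abstract}

\section{Introduction}\label{sec:intro}

We study vector-valued solutions $u:\R\times(0,\infty)\to\R^n$ of
\begin{equation}\label{eq:RF}
 \partial_t u+\partial_x f(u)=\RF u .
\end{equation}
The Riesz-Feller operator $\RF$, with $1<\alpha<2$ and $|\theta|\le 2-\alpha$, acts on each component as the Fourier multiplier with symbol $-|k|^\alpha\exp(\ii\sgn(k)\theta\pi/2)$. The flux $f$ is smooth and has a smooth entropy pair $(\eta,q)$, that is, $\mathrm{d}q=\nabla\eta\cdot\mathrm{d}f$, with $\nabla^2\eta$ uniformly positive definite. Together with \eqref{eq:RF} we treat
\begin{equation}\label{eq:L}
 \partial_t u+\partial_x f(u)=\cL\,\nabla\eta(u).
\end{equation}
Here $\cL$ is any Fourier multiplier whose measurable symbol $\Psi(k)=\overline{\Psi(-k)}\in\mathbb{C}^{n\times n}$ satisfies
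\begin{equation}\label{symbol}
 \operatorname{Re}\big(\bar z\cdot\Psi(k)z\big)\le -c|k|^\alpha|z|^2\quad(z\in\mathbb{C}^n),
 \qquad |\Psi(k)|\le C|k|^\alpha(1+|k|)^N
\end{equation}
for some $1<\alpha\le2$, $N\ge0$ and $c,C>0$.

\begin{remark}\label{rem:examples}
Condition \eqref{symbol} holds for $\RF$, for $\RF+\delta\partial_x^3$, and for constant viscosity matrices with positive definite symmetric part. For $n=1$ and $\eta=u^2/2$ it also admits $\Psi(k)=-\mu k^2+\ii\omega(k)$ with $\mu>0$ and any real odd $\omega$ such that $|\omega(k)|\le Ck^2(1+|k|)^N$. Multiples of $\omega=k|k|$ give the Benjamin-Ono-Burgers equation. Multiples of $\omega=k(\sqrt{\tanh(k)/k}-1)$ give the Whitham-Burgers equation in a moving frame.
\end{remark}

A traveling wave solution is a solution $\bar u(x-st)$ whose profile $\bar u$ satisfies $\bar u'\in H^\infty(\R)$ and has distinct limits $u_\pm$ at $\pm\infty$. For $s\in\R$ and $b\in\R^n$ we set
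\begin{equation}\label{gP}
 g(u):=f(u)-su-b,\qquad P(u):=\nabla\eta(u)\cdot g(u)-q(u)+s\eta(u).
\end{equation}
The Rankine-Hugoniot condition says that $g(u_-)=g(u_+)=0$ for some $b$. The function $P$ is Godunov's potential \cite{Godunov}. It satisfies $\mathrm{d}P=g\cdot\mathrm{d}(\nabla\eta)$. Hence its critical points are the zeros of $g$, and $P(u_+)-P(u_-)$ is the entropy dissipated by the shock. The triple $(u_-,u_+;s)$ is a \emph{Lax $i$-shock} if $s$ is not an eigenvalue of $f'(u_\pm)$, and exactly $i-1$ eigenvalues of $f'(u_-)$ and $i$ eigenvalues of $f'(u_+)$ lie below $s$.

For ordinary viscosity, a profile is a heteroclinic orbit of a gradient-like ordinary differential equation. Gilbarg \cite{Gilbarg} constructed these orbits for gas dynamics at arbitrary amplitude, and Gel'fand \cite{Gelfand} posed the problem for general systems. Topological methods for strong shocks are due to Conley and Smoller \cite{CS,Conley} and to Mock \cite{Mock}. For local dispersive terms see \cite{BS} and the recent work \cite{Han}.

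A nonlocal profile equation has no finite-dimensional phase space. The existence results for nonlocal equations of the form \eqref{eq:RF} or \eqref{eq:L} that we know of concern $n=1$ and need additional structure. For the one-sided operators, $|\theta|=2-\alpha$, the equation is causal and can be solved from one end, also with a third order dispersion \cite{AHS,ACH,ACD}. Chmaj \cite{Chmaj} obtained monotone profiles for the fractional Laplacian and Burgers' flux by approximation with convolution operators. Achleitner and Ueda \cite{AU} proved that monotone profiles of the scalar equation \eqref{eq:RF} with convex flux are asymptotically stable with an algebraic rate, and left their existence open in general. Likewise, the stability theory of \cite{BBHY,SS} for Burgers' equation with a general multiplier starts from a given front.

The work closest in spirit to ours is the Conley-Floer homology of Bakker and van den Berg \cite{BvdB} for nonlocal reaction-diffusion systems. There the nonlocal term is a gradient with a symmetric, exponentially localized kernel, and the dissipation is local. In our problem the dissipation itself is nonlocal, and the kernel in the integrated profile equation need be neither symmetric nor integrable.

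\medskip
Our main result is that the classical topological criterion does not depend on the dissipation mechanism. We need one condition at infinity.
\begin{itemize}
\item[(G)] There is $\delta>0$ such that $|g(u_0)|\ge\delta$ for $|u_0|\ge1/\delta$. In the case of \eqref{eq:L}, for each such $u_0$ there is moreover a unit vector $e$ with $e\cdot g(u)\ge\delta$ for $|u-u_0|\le\delta$.
\end{itemize}
For $n=1$ the second part follows from the first. Both parts hold if $1+|g'(u)|\le C|g(u)|$ for large $|u|$. We write $P^a:=\{P<a\}$ and use singular homology with real coefficients.

\begin{theorem}\label{thm:main}
Consider \eqref{eq:RF} or \eqref{eq:L}. Suppose that $g$ has finitely many zeros and satisfies {\rm(G)}. Let $a_0<a_1<a_2$ be regular values of $P$ such that the map induced by inclusion,
\begin{equation}\label{hom}
 H_*(P^{a_1},P^{a_0})\longrightarrow H_*(P^{a_2},P^{a_0}),\quad\text{is not injective.}
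\end{equation}
Then there is a traveling wave solution with speed $s$ whose endstates are zeros of $g$ and satisfy
\[
 a_0<P(u_-)<a_1<P(u_+)<a_2 .
\]
\end{theorem}

Condition \eqref{hom} involves only the inviscid system. No smallness, nondegeneracy or transversality is assumed. For Lax shocks the condition can be verified as follows.

\begin{theorem}\label{thm:Lax}
Let $(u_-,u_+;s)$ be a Lax $i$-shock of any amplitude, and let {\rm(G)} hold with $b=f(u_-)-su_-$. Then \eqref{eq:RF}, respectively \eqref{eq:L}, has a traveling wave solution from $u_-$ to $u_+$ in each of the following cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item The states $u_\pm$ are the only zeros of $g$, and $i\in\{1,n\}$.
\item The states $u_\pm$ are the only zeros of $g$, and $g$ is proper but not surjective.
\item The system is strictly hyperbolic and genuinely nonlinear, $g$ is proper, and no discontinuity of speed $s$ is sonic, that is, $g'(u)$ is invertible whenever $g(u)=g(\tilde u)$ for some $\tilde u\ne u$.
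\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:scalar}
Let $n=1$ and $u_+<u_-$, and let $f$ be convex and not affine on $[u_+,u_-]$. For every $\cL$ satisfying \eqref{symbol}, the equation $\partial_tu+\partial_xf(u)=\cL u$ has a traveling wave solution from $u_-$ to $u_+$. For $\cL=\RF$ the profile is monotone and unique up to a shift.
\end{corollary}

This supplies the profiles assumed in \cite{AU} and covers all equations in Remark~\ref{rem:examples}.

The method also applies when the state space has a boundary. Consider an ideal gas with pressure $p=\rho T$ and internal energy $e=c_vT$, where $c_v=1/(\gamma-1)$ and $\gamma>1$. With constants $\mu,\kappa>0$, let
\begin{equation}\label{NSF}
\begin{split}
 \partial_t\rho+\partial_x(\rho u)&=0,\\
 \partial_t(\rho u)+\partial_x(\rho u^2+p)&=\mu\RF u,\\
 \partial_t\big(\rho e+\tfrac12\rho u^2\big)+\partial_x\big((\rho e+\tfrac12\rho u^2+p)u\big)&=\mu\RF\big(\tfrac12u^2\big)+\kappa\RF T .
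\end{split}
\end{equation}
This system is Galilean invariant and has nonnegative entropy production. With $\partial_x^2$ in place of $\RF$ it is the Navier-Stokes-Fourier system, so the next result is a nonlocal version of Gilbarg's theorem.

\begin{theorem}\label{thm:NSF}
Let $\rho_-,T_->0$, and let the Mach number $(u_--s)/\sqrt{\gamma T_-}$ be any number larger than one. Then \eqref{NSF} has a traveling wave solution with speed $s$ and positive density and temperature, which connects $(\rho_-,u_-,T_-)$ to the second state determined by the Rankine-Hugoniot condition.
\end{theorem}

Shocks facing the other way are obtained by reflection. Finally, we prove stability at arbitrary amplitude for an isentropic gas in Lagrangian coordinates,
\begin{equation}\label{psys}
 \partial_t\tau-\partial_xu=0,\qquad \partial_tu+\partial_xp(\tau)=\RF u,
\end{equation}
where $p$ is smooth on $(0,\infty)$ and $p'<0<p''$.

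\begin{theorem}\label{thm:stab}
Let $(\tau_\pm,u_\pm)$ and $s$ satisfy the Rankine-Hugoniot condition and the Lax condition $s(\tau_+-\tau_-)>0$. Then \eqref{psys} has a monotone profile $(\bar\tau,\bar u)$ with these endstates, unique up to a shift. Moreover, there are $\delta_0,C>0$ with the following property. If the initial data are $(\bar\tau+W_0',\bar u+U_0')$ and $E_0:=\|W_0\|_{H^5}+\|U_0\|_{H^4}\le\delta_0$, then \eqref{psys} has a global solution, and
\[
 \|(\tau,u)(\cdot,t)-(\bar\tau,\bar u)(\cdot-st)\|_{L^2}\le CE_0(1+t)^{-1/4}\qquad\text{for }t\ge0 .
\]
\end{theorem}

\begin{remark}
For $1<i<n$, some hypothesis beyond the absence of a third state is needed in Theorem~\ref{thm:Lax}. Let $f=\nabla(2u_3^3-3u_3(u_1^2+u_2^2)-u_3)$, $\eta=|u|^2/2$ and $s=0$. The only zeros $u_\pm=(0,0,\pm6^{-1/2})$ of $f$ form a Lax $2$-shock. Since $P(u_+)<P(u_-)$, there is no profile even for $\cL=\partial_x^2$.
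\end{remark}

\begin{remark}
Theorems~\ref{thm:main}--\ref{thm:NSF} make no statement on uniqueness or stability. The rate in Theorem~\ref{thm:stab} is not claimed to be optimal. It is slower than the scalar rate $t^{-1/(2\alpha)}$ of \cite{AU}, but it needs no $L^1$ assumption on the antiderivatives.
\end{remark}

The main idea is a substitute for the missing flow. We impose the integrated profile equation on $[-L,L]$ only, and require the solution to be constant on either side. This truncation preserves the entropy identity exactly, so $P$ is no larger at $-L$ than at $L$. The relation between the two boundary values is multivalued, but it has degree one and therefore acts on homology as a gradient flow does. This step is a version, in differential forms, of Dold's fixed point transfer \cite{Dold}. As $L\to\infty$ the truncated solutions split into chains of profiles, as in Morse and Floer theory.

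Section~\ref{sec:reform} introduces the truncated problem and proves the splitting property. Section~\ref{sec:exist} contains the topological argument and the proofs of Theorems~\ref{thm:main} and~\ref{thm:Lax}. Theorem~\ref{thm:NSF} is proved in Section~\ref{sec:gas} and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. Appendix~\ref{app} contains the arguments based on the integral representation of $\RF$.

\bigskip\noindent
{\bf Notation.}
We write $\hat\phi(k)=\int e^{-\ii kx}\phi(x)\dd x$ and $|\phi|_\sigma^2=\frac1{2\pi}\int|k|^{2\sigma}|\hat\phi|^2\dd k$. The norm of $H^\sigma$ has the weight $(1+k^2)^\sigma$ instead. We fix
\[
 \beta:=2/(\alpha-1)\ge2,\qquad 1/\beta+1/\beta'=1 .
\]
The Sobolev inequalities then read
\begin{equation}\label{Sob}
 |w(x)-w(y)|\le C|w'|_{\alpha/2-1}|x-y|^{1/\beta},\qquad
 \|\phi\|_{L^\beta}\le C|\phi|_{1-\alpha/2},\qquad
 |\phi|_{\alpha/2-1}\le C\|\phi\|_{L^{\beta'}} .
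\end{equation}
For these and for the standard product and composition estimates see \cite{BCD}. We fix $\chi\in C_c^\infty(\R;[0,1])$ equal to one near the origin and put $\chi_R=\chi(\cdot/R)$. For a convex function $h$ we write $h(\tilde w|w)=h(\tilde w)-h(w)-\nabla h(w)\cdot(\tilde w-w)$. The L\'evy density of $\RF$ is denoted by $\nu$, see \eqref{Levy}. The letters $c,C$ stand for generic positive constants.

\section{Reformulation of the problem}\label{sec:reform}

Let $\cM$ be the multiplier with symbol $M(k)=-\Psi(k)/k^2$, so that $\cL=\partial_x\cM\partial_x$. After one integration, each of our profile equations takes the form
\begin{equation}\label{profile}
 \cM w'=g(w).
\end{equation}
In this section and the next, $\Omega\subset\R^n$ is open and convex, and $g:\Omega\to\R^n$ and $h,P:\Omega\to\R$ are smooth with
\[
 \nabla^2h>0,\qquad \mathrm{d}P=g\cdot\mathrm{d}(\nabla h),\qquad Z:=g^{-1}(0)\ \text{finite}.
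\]
We distinguish two cases and choose an integer $r$ accordingly:
\begin{enumerate}[label=(\Roman*)]
\item $\cL=\RF$ with $1<\alpha<2$, and $r=0$;
\item $\cL$ satisfies \eqref{symbol}, $h(w)=|w|^2/2$, and $2r\ge N$.
\end{enumerate}
Equation \eqref{eq:RF} belongs to case (I), with $w=u$ and $h=\eta$. Equation \eqref{eq:L} belongs to case (II), with $w=\nabla\eta(u)$; note that $\nabla\eta$ is a diffeomorphism of $\R^n$ with Lipschitz inverse.

Let $\cH$ be the Hilbert space of all $\phi\in H^r(\R;\R^n)$ with $|\phi|_{\alpha/2-1}<\infty$. It contains every compactly supported element of $H^r$. For $0\le\eps\le1$ we set $M_\eps(k)=M(k)+\eps(1+k^2)^r$ and
\[
 \cB_\eps(\psi,\phi):=\frac1{2\pi}\int\overline{\hat\phi}\cdot M_\eps\hat\psi\dd k,\qquad
 \|\phi\|_\eps^2:=|\phi|_{\alpha/2-1}^2+\eps\|\phi\|_{H^r}^2 .
\]
By \eqref{symbol}, $\cB_\eps$ is a bounded real bilinear form on $\cH$, and $\cB_\eps(\phi,\phi)\ge c\|\phi\|_\eps^2$. Multiplication by $\chi_R$ is bounded on $\dot H^\sigma$ for $|\sigma|<1/2$, uniformly in $R$ by scaling. By density,
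\begin{equation}\label{cutoff}
 \chi_R\phi\to\phi\ \text{ in }\cH\quad\text{as }R\to\infty,\qquad\text{for all }\phi\in\cH .
\end{equation}

Let $0<\lambda\le1$, and let $I$ be a closed interval of positive, possibly infinite, length. An \emph{$(\eps,\lambda,I)$-solution} is a continuous function $w$ on $\R$, with values in a compact subset of $\Omega$, such that $w'\in\cH$, $w'=0$ outside $I$, and
\begin{equation}\label{weak}
 \cB_\eps(w',\phi)=\lambda\int g(w)\cdot\phi\dd x\qquad\text{for all $\phi\in\cH$ with compact support contained in $I$.}
\end{equation}
Its \emph{dissipation} is $\cE(w):=\cB_\eps\big(w',(\nabla h(w))'\big)$. The limits $w(\pm\infty)$ exist by Lemma~\ref{lem:loc} below. The goal of this section is the following compactness property.

\begin{proposition}\label{prop:split}
Let $w_j$ be $(\eps_j,1,I_j)$-solutions with values in a fixed compact set $K\subset\Omega$, with $w_j'$ bounded in $\cH$ and $\eps_j\to\eps$. Suppose either that all $I_j=\R$, or that the $I_j$ are compact and $|I_j|\to\infty$. Let $\delta>0$ be so small that the closed balls $B_\delta(z)$, $z\in Z$, are disjoint. Then, after passing to a subsequence, there are $m\ge0$ and $z_0,\dots,z_m\in Z$ such that:
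\begin{enumerate}[label={\rm(\alph*)}]
\item for $1\le i\le m$ there is an $(\eps,1,\R)$-solution with limits $z_{i-1}$ at $-\infty$ and $z_i$ at $+\infty$;
\item $\lim_jP(w_j(-\infty))\le P(z_0)\le\dots\le P(z_m)\le\lim_jP(w_j(+\infty))$, and if $I_j=\R$ then $w_j(-\infty)=z_0$ and $w_j(+\infty)=z_m$;
\item the measure of $\{x\in I_j: w_j(x)\notin\bigcup_iB_\delta(z_i)\}$ is bounded in $j$.
\end{enumerate}
\end{proposition}

We begin with three lemmas on a single solution.

\begin{lemma}\label{lem:diss}
Let $w$ take values in a compact subset of $\Omega$, with $w'\in\cH$. Then $(\nabla h(w))'\in\cH$ and
\begin{equation}\label{diss}
 \cE(w)\ge\eps\int w'\cdot\nabla^2h(w)w'\dd x+
 \begin{cases}\iint h\big(w(x+\xi)|w(x)\big)\nu(\xi)\dd\xi\dd x&\text{in case {\rm(I)}},\\ 0&\text{in case {\rm(II)}}.\end{cases}
\end{equation}
If $\nabla^2h\ge c_h>0$ on a convex set containing the range of $w$, then $\|w'\|_\eps^2\le C\cE(w)/c_h$.
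\end{lemma}

In case (II) this is the coercivity of $\cB_\eps$. Case (I) is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:loc}
Let $w$ be an $(\eps,\lambda,I)$-solution with $\|w'\|_\eps\le A$, and put $I_d:=\{x:[x-d,x+d]\subset I\}$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $\zeta\in C_c^\infty(-d,d)$ we have $\lambda\|\zeta*g(w)\|_{L^\beta(I_d)}\le C_\zeta A$. In case {\rm(I)}, moreover,
\begin{equation}\label{G12}
 \lambda g(w)=G_1+G_2\ \text{ on }I,\qquad \|G_1\|_{L^\beta}\le CA,\qquad\|G_2\|_{L^2}\le\sqrt\eps A .
\end{equation}
\item Let $w$ take values in the compact set $K\subset\Omega$. For $\delta>0$, the set $\{x\in I:\dist(w(x),Z)\ge\delta\}$ is covered by finitely many unit intervals, whose number is bounded in terms of $\delta,K,A,\lambda$ only.
\item The limits $w(\pm\infty)$ exist, they belong to $Z$ at each unbounded end of $I$, and
\begin{equation}\label{identity}
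 0\le\cE(w)=\lambda\big(P(w(+\infty))-P(w(-\infty))\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Testing \eqref{weak} with $\zeta(x-\cdot)$ in each component shows that $\lambda\zeta*g(w)$ agrees on $I_d$ with the inverse Fourier transform $G$ of $\hat\zeta M_\eps\widehat{w'}$. Since $|\hat\zeta(k)M_\eps(k)|\le C_\zeta|k|^{\alpha-2}$, we have $|G|_{1-\alpha/2}\le C_\zeta A$, and \eqref{Sob} applies. In case (I) we take $G_1=\cM w'$ and $G_2=\eps w'$, and use $|M(k)|=|k|^{\alpha-2}$.

(b) There is $\delta'>0$ such that $|g|\ge2\delta'$ on $\{y\in K:\dist(y,Z)\ge\delta\}$. By \eqref{Sob} we can choose $d\le1/4$ such that $|g(w(x))-g(w(y))|\le\delta'$ for $|x-y|\le2d$. Let $\zeta\ge0$ have integral one. If $x\in I_{2d}$ and $\dist(w(x),Z)\ge\delta$, then $|\zeta*g(w)|\ge\delta'$ on $[x-d,x+d]\subset I_d$. By (a), the number of such points with mutual distances at least $2d$ is bounded. This proves (b).

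(c) The limits exist by (b), because $Z$ is finite and $w$ is continuous. The test function $\chi_R(\nabla h(w))'$ gives
\[
 \cB_\eps\big(w',\chi_R(\nabla h(w))'\big)=\lambda\int\chi_R\,(P(w))'\dd x=-\lambda\int\chi_R'\,P(w)\dd x .
\]
We let $R\to\infty$ and use \eqref{cutoff} and Lemma~\ref{lem:diss}.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $w$ be an $(\eps,1,\R)$-solution with values in the compact set $K\subset\Omega$ and $|w'|_{\alpha/2-1}\le A$. Then $\|w'\|_{H^\ell}\le C(\ell,K,A)$ for every $\ell$, uniformly in $\eps\in[0,1]$. If $\eps=0$, then $(g(w))'=\cL w$ pointwise.
\end{lemma}

\begin{proof}
Testing \eqref{weak} with derivatives of test functions gives $\ii kM_\eps\widehat{w'}=\widehat{(g(w))'}$. By \eqref{symbol}, $|k|^{\alpha-1}|\widehat{w'}|\le C|\widehat{(g(w))'}|$. For $\sigma>1/2$ it follows that
\[
 \|w'\|_{H^{\sigma+\alpha-2}}\le CA+C\|(g(w))'\|_{H^{\sigma-1}}\le CA+C(\sigma,K)\|w'\|_{H^{\sigma-1}} .
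\]
The last step is the composition estimate in $H^\sigma\cap L^\infty$, applied to each term of the equivalent expression $\sum_{j\in\mathbb Z}\|w-w(j)\|^2_{H^\sigma(j-1,j+1)}$ for $\|w'\|^2_{H^{\sigma-1}}$. We start from $\sigma=\alpha/2$ and gain $\alpha-1$ derivatives at each step. For $\eps=0$, the first identity of the proof is the Fourier transform of $\cL w=(g(w))'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $S_j$ consist of the finite endpoints of $I_j$ and of all $x\in I_j$ with $\dist(w_j(x),Z)\ge\delta$. By Lemma~\ref{lem:loc}(b), $S_j$ is covered by a bounded number of unit intervals. We pass to a subsequence and merge those intervals whose distance stays bounded. This gives $R>0$ and a fixed number of points $x_j^i\in I_j$, with mutual distances tending to infinity, such that $S_j\subset\bigcup_i[x_j^i-R,x_j^i+R]$. If $I_j$ is compact, we take its endpoints as the first and last of these points.

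On each component of $I_j\setminus\bigcup_i[x_j^i-R,x_j^i+R]$, the function $w_j$ stays in one ball $B_\delta(z)$. Along a further subsequence the centers do not depend on $j$. We call them $z_0,\dots,z_m$, from left to right. This proves (c) and, by Lemma~\ref{lem:loc}(c), the last assertion of (b).

By \eqref{Sob} we may assume that each sequence $w_j(\cdot+x_j^i)$ converges locally uniformly, and that its derivatives converge weakly in $\cH$. We can then pass to the limit in \eqref{weak}. The limit is an $(\eps,1,J)$-solution, where $J$ is a half-line if $x_j^i$ is an endpoint, and $J=\R$ otherwise. Near an unbounded end of $J$ it stays in the ball of the adjacent component, so by Lemma~\ref{lem:loc}(c) it converges to the center of that ball. This gives (a). Applying \eqref{identity} to all limits, including those on half-lines, gives the inequalities in (b).
\end{proof}

\section{Existence of traveling waves}\label{sec:exist}

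We now prove Theorem~\ref{thm:main} in a more general form, in which (G) is replaced by an \emph{a-priori} bound.
\begin{itemize}
\item[(C)] For every compact $K_0\subset\Omega$ and all $A,\lambda_0>0$ there is a compact $K\subset\Omega$ which contains the range of every $(\eps,\lambda,I)$-solution with $0<\eps\le1$, $\lambda_0\le\lambda\le1$, $I$ compact, $w(+\infty)\in K_0$ and $\cE(w)\le A$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
In the setting of Section~\ref{sec:reform}, assume {\rm(C)}, and let $a_0<a_1<a_2$ be regular values of $P$ which satisfy \eqref{hom}. Then there is a $(0,1,\R)$-solution $w$ with
\[
 a_0<P(w(-\infty))<a_1<P(w(+\infty))<a_2 .
\]
\end{theorem}

We first express \eqref{hom} by an integral. Fix $a<a_0$ such that $[a,a_0]$ contains no critical value. By \eqref{hom} there is a smooth singular chain $\Sigma$ in $P^{a_2}$ whose boundary lies in $P^{a_1}$ and represents a class outside the image of $H_*(P^{a_0})\to H_*(P^{a_1})$. By de Rham's theorem, there is a closed form on $P^{a_1}$ which has nonzero integral over $\partial\Sigma$ and is exact on $P^{a_0}$. In degree zero, the latter means that it vanishes there. In positive degree, we multiply a primitive by a cutoff function of $P$ and subtract the differential of the product. In both cases we obtain a form $\omega$ on $P^{a_1}$ with
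\begin{equation}\label{link}
 \mathrm{d}\omega=0,\qquad\omega=0\ \text{ on }P^a,\qquad\int_{\partial\Sigma}\omega\ne0 .
\end{equation}
We denote the compact supports of the two chains by $|\Sigma|\subset P^{a_2}$ and $|\partial\Sigma|\subset P^{a_1}$. For $0<\eps\le1$ and $I=[-L,L]$, let
\[
 \cS_{\eps,L}:=\{w:\ w\text{ is an $(\eps,1,I)$-solution},\ w(L)\in|\Sigma|,\ P(w(-L))\ge a\}\subset C(I;\R^n).
\]

\begin{lemma}\label{lem:top}
The set $\cS_{\eps,L}$ is not the union of two disjoint closed subsets $\cS^-$ and $\cS^+$, possibly empty, such that $P(w(-L))<a_1$ on $\cS^-$ and $P(w(L))>a_1$ on $\cS^+$.
\end{lemma}

\begin{proof}
\emph{Step 1: a compact family of fixed points.}
Let $\cH_I$ be the subspace of $\cH$ of functions vanishing outside $I$. For $\varphi\in C(I;\R^n)$, the Lax-Milgram lemma gives a unique $\psi\in\cH_I$ with $\cB_\eps(\psi,\phi)=\int\varphi\cdot\phi$ for all $\phi\in\cH_I$. We set $(\cT\varphi)(x)=-\int_x^L\psi$. Then $\cT$ is a compact linear operator on $C(I;\R^n)$, and the $(\eps,\lambda,I)$-solutions are exactly the solutions $w\in C(I;\Omega)$ of
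\begin{equation}\label{fix}
 w=w(L)+\lambda\cT g(w).
\end{equation}
Let $\cY$ be the set of all $(\lambda,w)$ with $0\le\lambda\le1$ which satisfy \eqref{fix}, $w(L)\in|\Sigma|$ and $P(w(-L))\ge a$. By \eqref{identity}, and trivially for $\lambda=0$,
\begin{equation}\label{mono}
 P(w(-L))\le P(w(L)),\qquad\cE(w)\le\lambda(a_2-a)\qquad\text{on }\cY .
\end{equation}
By \eqref{diss}, the curve $w$ has length at most $(2L\lambda(a_2-a)/\eps)^{1/2}$ in the Riemannian metric $\nabla^2h$. For $\lambda$ below some $\lambda_0>0$ it therefore stays in a fixed compact neighborhood of $|\Sigma|$ in $\Omega$. For $\lambda\ge\lambda_0$ we use (C). Thus $|\Sigma|$ and all these ranges lie in one compact subset of an open set $\Omega'\Subset\Omega$. Since $\cT$ is compact, $\cY$ is compact.

Suppose now that $\cS^\pm$ exist. They are compact, so they have disjoint open neighborhoods $\cN^\pm\subset C(I;\Omega')$ on which the respective strict inequalities still hold.

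\emph{Step 2: reduction to finite dimension.}
Let $X_j$ be the space of continuous $\R^n$-valued functions which vanish at $L$ and are affine on each of $j$ equal subintervals of $I$. Let $\cT_j\varphi\in X_j$ interpolate $\cT\varphi$. Since $\cT$ is compact, $\cT_j\to\cT$ in operator norm. We identify $(y,z)\in\R^n\times X_j$ with $w=y+z$, and put $F(\lambda,y,z)=z-\lambda\cT_jg(w)$. The sets
\[
 \cY_j:=\big\{(\lambda,y,z)\in[0,1]\times|\Sigma|\times X_j:\ w(I)\subset\overline{\Omega'},\ \|F\|_{L^\infty}\le1/j,\ P(w(-L))\ge a\big\}
\]
are compact. Every sequence of points of $\cY_j$ with $j\to\infty$ has a subsequence converging to a point of $\cY$, again because $\cT$ is compact. In view of \eqref{mono}, we can fix $j$ so large that on $\cY_j$:
\begin{enumerate}[label=(\arabic*)]
\item $w(I)\subset\Omega'$;
\item $P(w(-L))<a_1$ if $y\in|\partial\Sigma|$;
\item $w\in\cN^-\cup\cN^+$ if $\lambda=1$.
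\end{enumerate}
We also require that the closed $1/j$-neighborhood of $|\partial\Sigma|$ lies in $\Omega'\cap P^{a_1}$.

Orient $X_j$, and let $\varpi$ be a smooth form of top degree on $X_j$ with integral one and support in $\{\|z\|_{L^\infty}<1/j\}$. With $e(\lambda,y,z):=w(-L)$, the form
\[
 \Theta:=e^*\omega\wedge F^*\varpi
\]
is smooth and closed on the open set $\cU:=\{w(I)\subset\Omega',\ P(w(-L))<a_1\}\subset\R\times\R^n\times X_j$. Over $[0,1]\times|\Sigma|$, it vanishes near every point of $\cU\setminus\cY_j$.

\emph{Step 3: homotopy in $\lambda$.}
By (1) and (2), the part of $\cY_j$ over $[0,1]\times|\partial\Sigma|$ is a compact subset of $\cU$. Hence the pullback of $\Theta$ to $[0,1]\times\partial\Sigma\times X_j$, extended by zero, is smooth, closed and compactly supported. As $\partial\Sigma$ is a cycle, Stokes' theorem shows that $J(\lambda):=\int_{\{\lambda\}\times\partial\Sigma\times X_j}\Theta$ is constant. For $\lambda=0$ we have $F=z$, so
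\begin{equation}\label{J}
 J(1)=J(0)=\int_{X_j}\Big(\int_{\partial\Sigma+z(-L)}\omega\Big)\varpi(z)=\int_{\partial\Sigma}\omega\ne0 .
\end{equation}
Here we used that the small translates of $\partial\Sigma$ are homologous to $\partial\Sigma$ in $P^{a_1}$.

\emph{Step 4: contradiction.}
Fix $\lambda=1$. Let $\Theta^-$ equal $\Theta$ where $w\in\cN^-$, which is an open subset of $\cU$, and zero elsewhere. By (3), the part of $\cY_j$ where $\lambda=1$ and $w\in\cN^-$ is compact. Hence the pullback of $\Theta^-$ to $\Sigma\times X_j$ is smooth, closed and compactly supported. If $y\in|\partial\Sigma|$, then $P(w(L))<a_1$ and so $w\notin\cN^+$. By (3) again, $\Theta^-=\Theta$ over $\partial\Sigma$. Stokes' theorem gives $J(1)=\int_{\Sigma\times X_j}\mathrm{d}\Theta^-=0$, which contradicts \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By \eqref{mono}, (C) and Lemma~\ref{lem:diss}, all $w\in\cS_{\eps,L}$ take values in one compact convex set $K\subset\Omega$ and satisfy $\|w'\|_\eps\le A$, with $K$ and $A$ independent of $\eps$ and $L$. Choose $\delta$ in Proposition~\ref{prop:split} so small that the balls $B_\delta(z)$ lie in $\Omega$ and do not meet $\{P=a_1\}$. Fix $\eps>0$ and consider the continuous functional
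\[
 \Lambda(w):=\int_{-L}^L\big(P(w)-a_1\big)\dd x .
\]
Let $w_j\in\cS_{\eps,L_j}$ with $L_j\to\infty$, and apply Proposition~\ref{prop:split}. If all $P(z_i)>a_1$, then $\Lambda(w_j)\to+\infty$ by (c). If all $P(z_i)<a_1$, then $\Lambda(w_j)\to-\infty$. Together with (b), this shows
\begin{equation}\label{dich}
 \Lambda(w_j)\le0\ \text{ for all }j\ \Longrightarrow\ P(z_0)<a_1,\qquad
 \Lambda(w_j)\ge0\ \text{ for all }j\ \Longrightarrow\ P(z_m)>a_1 .
\end{equation}
Using (b) again and arguing by contradiction, we find that for all large $L$ and all $w\in\cS_{\eps,L}$,
\[
 \Lambda(w)\le0\ \Longrightarrow\ P(w(-L))<a_1,\qquad\Lambda(w)\ge0\ \Longrightarrow\ P(w(L))>a_1 .
\]
By Lemma~\ref{lem:top}, the subsets $\{\Lambda\le0\}$ and $\{\Lambda\ge0\}$ of $\cS_{\eps,L}$ cannot be disjoint. We may therefore choose $w_j$ with $\Lambda(w_j)=0$. Then \eqref{dich} gives $a\le P(z_0)<a_1<P(z_m)<a_2$. By (a), there is an $(\eps,1,\R)$-solution $w^\eps$ with
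\[
 a\le P(w^\eps(-\infty))<a_1<P(w^\eps(+\infty))<a_2 .
\]

As a limit of translates of the $w_j$, it takes values in $K$ and satisfies $|(w^\eps)'|_{\alpha/2-1}\le A$. By Lemma~\ref{lem:reg}, $(w^\eps)'$ is bounded in $\cH$ uniformly in $\eps$. We apply Proposition~\ref{prop:split} once more, now with $I_j=\R$ and $\eps_j\to0$. The resulting chain again satisfies $a\le P(z_0)<a_1<P(z_m)<a_2$, so one of its $(0,1,\R)$-solutions crosses the level $a_1$. Since $[a,a_0]$ contains no critical value, this solution has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:abstract} and Lemma~\ref{lem:reg} it suffices to check (C) for $\Omega=\R^n$. Since $h$ is uniformly convex, Lemma~\ref{lem:diss} gives $\|w'\|_\eps\le C$, and \eqref{Sob} gives a uniform H\"older bound. Condition (G) also holds in the variable $w$, after decreasing $\delta$.

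In case (I), (G) and \eqref{G12} bound the measure of $\{x\in I:|w(x)|\ge1/\delta\}$. In case (II), choose $d$ such that $|w(x)-w(y)|\le\delta$ for $|x-y|\le d$, and let $\zeta\ge0$ have integral one. By (G), $|\zeta*g(w)(x)|\ge\delta$ whenever $|w(x)|\ge1/\delta$, so Lemma~\ref{lem:loc}(a) bounds the same measure. In both cases, every $x\in I$ lies within a bounded distance of a point where $|w|<1/\delta$, or of the right endpoint of $I$, where $w\in K_0$. The H\"older bound now gives $|w|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lax}]
We regard $P$ as a function of $v=\nabla\eta(u)\in\R^n$. Then $\nabla P=g$, so (G) implies the Palais-Smale condition. The Hessian is $(f'-s)(\nabla^2\eta)^{-1}$. Thus $u_-$ and $u_+$ are nondegenerate critical points of indices $i-1$ and $i$. We use two facts from Morse theory \cite[Chapter~I]{Chang}. For regular values $a<a'$ enclosing a single critical level, $\dim H_d(P^{a'},P^a)$ is the number of critical points of index $d$ on that level. If there is no critical value in $[a,\infty)$, then $H_*(\R^n,P^a)=0$.

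Assume that $u_\pm$ are the only critical points, and take $a_0$ below and $a_2$ above both critical values. We claim that it suffices to show
\begin{equation}\label{vanish}
 H_{i-1}(\R^n,P^{a_0})=0 .
\end{equation}
This group equals $H_{i-1}(P^{a_2},P^{a_0})$. It would be nonzero if $P(u_-)=P(u_+)$, and also, by the exact sequence of a triple, if $P(u_-)>P(u_+)$. So \eqref{vanish} allows us to choose $P(u_-)<a_1<P(u_+)$. Then $H_{i-1}(P^{a_1},P^{a_0})=\R$ is mapped to zero, and Theorem~\ref{thm:main} applies.

(i) For $i=1$, \eqref{vanish} says that $P^{a_0}\ne\emptyset$. If this set were empty, the Euler characteristic of $\R^n$ would be $(-1)^0+(-1)^1=0$, which is false. The case $i=n$ follows by the reflection $x\mapsto-x$, which preserves both classes of operators.

(ii) Let $e\notin g(\R^n)$ and $P_t:=P-t\,e\cdot v$ for $0\le t\le1$. Since $g$ is proper, $|\nabla P_t|\ge1$ outside a fixed ball. Take $a_0$ so negative that all $P_t>a_0+1$ on this ball. Let $\zeta\in C_c^\infty(a_0-1,a_0+1)$ equal one near $a_0$. The time-dependent vector field $\zeta(P_t)(e\cdot v)\nabla P_t/|\nabla P_t|^2$ grows at most linearly. Along its trajectories $\ddt P_t=(\zeta(P_t)-1)\,e\cdot v$, which vanishes near the level $a_0$. Hence its flow carries $\{P_0<a_0\}$ onto $\{P_1<a_0\}$. As $P_1$ satisfies the Palais-Smale condition and has no critical point, \eqref{vanish} follows.

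(iii) We reduce this case to (ii). The determinants of $g'(u_\pm)$ have opposite signs, so the map $g$ has critical points. By strict hyperbolicity and genuine nonlinearity, each of them is a fold, near which $g$ takes the form $(y_1,\dots,y_n)\mapsto(y_1^2,y_2,\dots,y_n)$ in suitable coordinates. As there is no sonic discontinuity, a fold point is the only preimage of its value. By properness, nearby values have all their preimages near the fold point. Therefore they have at most two preimages, and some of them have none. In particular $g$ is not surjective. The set of critical values is closed and does not contain $0$; let $y_*$ be a closest point to $0$ in it. By properness, the number of preimages is constant on the segment $[0,y_*)$. Hence $g$ has only two zeros.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Take $\eta=u^2/2$. The convex function $g$ vanishes exactly at $u_\pm$, and $g'(u_+)<0<g'(u_-)$. So (G) holds and Theorem~\ref{thm:Lax}(i) applies. Monotonicity and uniqueness follow from Lemma~\ref{lem:order}.
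\end{proof}

\section{Shock layers in an ideal gas}\label{sec:gas}

In this section we apply Theorem~\ref{thm:abstract} to \eqref{NSF}. By Galilean invariance we take $s=0$. Then $\rho u=\rho_-u_->0$ along the profile, and we absorb this constant into $\mu$ and $\kappa$. The remaining two equations take the form \eqref{profile} with
\[
 w=(\mu u,E),\qquad E:=\tfrac\mu2u^2+\kappa T,\qquad
 g=\Big(u+\frac Tu-b_1,\ (c_v+1)T+\frac{u^2}2-b_2\Big).
\]
The constants $b_1,b_2>0$ are fixed by $g=0$ at $(u_-,T_-)$. The state space $\Omega=\{u>0,\,T>0\}$ is convex in the variable $w$. For $h=-\kappa\log T$ we find
\begin{equation}\label{relgas}
 \nabla_wh=\Big(\frac uT,-\frac1T\Big),\qquad
 h(\tilde w|w)=\frac{\mu(\tilde u-u)^2}{2T}+\kappa\Big(\frac{\tilde T}T-1-\log\frac{\tilde T}T\Big).
\end{equation}
The Hessian of $h$ is the quadratic form $\mu\,\mathrm{d}u^2/T+\kappa\,\mathrm{d}T^2/T^2$. Moreover, $\mathrm{d}P=g\cdot\mathrm{d}(\nabla h)$ for
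\[
 P=c_v\log T+\log u+\frac{Q(u)}T,\qquad Q(u):=\frac{u^2}2-b_1u+b_2 .
\]
Since $T_-/u_-^2<1/\gamma<c_v$, we have
\begin{equation}\label{Qpos}
 \min Q=b_2-\tfrac12b_1^2=c_vT_--\frac{T_-^2}{2u_-^2}>0 .
\end{equation}

\begin{lemma}\label{lem:gas}
These functions satisfy condition {\rm(C)}.
\end{lemma}

\begin{proof}
Let $w$ be as in (C), with $I=[x_l,x_r]$. The constants below may depend on $K_0,A,\lambda_0$, but not on $\eps$ or $I$.

\emph{Step 1: a Harnack inequality.}
We have $t-1-\log t\ge c\min\{1,|\log t|^2\}$ for $t>0$. By \eqref{diss}, \eqref{relgas} and \eqref{Gagliardo}, the function $\vartheta=\min\{1,|\log T-\log T(x)|\}$ satisfies $|\vartheta'|_{\alpha/2-1}\le C$ for each fixed $x$. By \eqref{Sob}, $\log T$ has a uniform modulus of continuity. On a unit interval $J\ni x$, the first term of $h(\tilde w|w)$ then gives
\[
 \iint_{J\times J}\frac{|u(y)-u(y')|^2}{|y-y'|^{1+\alpha}}\dd y\dd y'\le CT(x).
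\]
By Morrey's inequality, the oscillation of $u$ on $J$ is at most $C\sqrt{T(x)}$. Consequently, for every $\ell\ge1$,
\begin{equation}\label{Harnack}
 T(y)\le C_\ell T(x),\qquad E(y)\le C_\ell E(x)\qquad\text{if }|x-y|\le\ell .
\end{equation}

\emph{Step 2: upper bounds.}
Let $S$ be the supremum of $\int_{J\cap[x_l,\infty)}E\dd x$ over all intervals $J$ of length $\ell$. It is finite. Let $x_0$ be the center of such a $J$. If $x_0+\ell>x_r$, the integral is at most $C_\ell$, by \eqref{Harnack} and $w(x_r)\in K_0$.

Otherwise, choose $\Phi\in C_c^\infty(x_0-\ell,x_0+\ell)$ with $0\le\Phi\le1$, $\Phi=1$ on $J$ and $|\Phi'|\le C/\ell$. We test the second component of \eqref{weak} with $\phi=\mathbf 1_I\Phi$. With the kernel $\cK\ge0$ of \eqref{kernel}, put $\psi=\cK*\phi+\eps\phi\ge0$. Since $g_2\ge cE-b_2$ and $\psi(+\infty)=0$,
\[
 \lambda\int\phi\,(cE-b_2)\dd x\le\int_{x_l}^\infty\psi E'\dd x=-\psi(x_l)E(x_l)-\int_{x_l}^\infty\psi'E\dd x\le-\int_{x_l}^\infty\psi'E\dd x .
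\]
For $x>x_l$ we have $\psi'=\Phi(x_l)\cK(\cdot-x_l)+\cK*(\mathbf 1_I\Phi')+\eps\Phi'$. The first term is nonnegative, so $-\psi'\le C\ell^{1-\alpha}$. For $|x-x_0|>2\ell$ we also have $|\psi'|=|\cK'*\phi|\le C\ell|x-x_0|^{-\alpha}$. Therefore
\[
 -\psi'(x)\le C\ell^{1-\alpha}(1+|x-x_0|/\ell)^{-\alpha}.
\]
We sum over intervals of length $\ell$ and use $\alpha>1$ to obtain $S\le C_\ell+C\ell^{1-\alpha}S$, with $C$ independent of $\ell$. Fixing $\ell$ large gives $S\le C$. Then $E\le C$ by \eqref{Harnack}, so $u$ and $T$ are bounded above.

On the convex set $\Omega\cap\{E\le C\}$ the function $h$ is uniformly convex. Hence $\|w'\|_\eps\le C$ by Lemma~\ref{lem:diss}, and \eqref{G12} holds with uniform constants.

\emph{Step 3: a lower bound for $T$.}
There is $\delta>0$ such that $|g|\ge\delta$ wherever $T\le\delta$. Otherwise $T\to0$ and $g\to0$ along some sequence in $\Omega$. The second component would give $u\to\sqrt{2b_2}$, and the first $\sqrt{2b_2}=b_1$, contrary to \eqref{Qpos}. By \eqref{G12}, the set $\{x\in I:T\le\delta\}$ has bounded measure. Every $x\in I$ is thus within a bounded distance of $x_r$ or of a point where $T>\delta$. Now \eqref{Harnack} gives $T\ge c$.

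\emph{Step 4: a lower bound for $u$.}
By \eqref{Sob} there is $d>0$ such that $u\ge c$ on $[x_r-d,\infty)$. Let $x_l\le x_0\le x_r-d$, and set $\Gamma(t)=\max\{t^\beta,\eps t^2\}$. The first component of \eqref{G12} and the previous steps give $1/u\le C(1+|G_1|+|G_2|)$ on $I$. Hence
\[
 \int_{x_0}^{x_0+d}\frac{\mathrm{d}x}{\Gamma(u)}\le C\int_{x_0}^{x_0+d}\big(1+|G_1|^\beta+\eps^{-1}|G_2|^2\big)\dd x\le C .
\]
On the other hand, $\|w'\|_\eps\le C$ implies $\Gamma(|u(x)-u(x_0)|)\le C|x-x_0|$. So $\Gamma(u(x))\le C(\Gamma(u(x_0))+|x-x_0|)$, and the integral is at least $c\log(1+d/\Gamma(u(x_0)))$. This yields $\Gamma(u(x_0))\ge c$. Since $\eps\le1$, we conclude that $u(x_0)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NSF}]
By \eqref{Qpos}, for fixed $u$ the function $P$ has exactly one critical point in $T$, namely its minimum at $T=Q(u)/c_v$. The minimum value is $\bar P(u)=c_v\log Q(u)+\log u+\text{const}$, and
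\[
 uQ(u)\bar P'(u)=(c_v+\tfrac12)u^2-(c_v+1)b_1u+b_2 .
\]
One root of this polynomial is $u_-$. The product of the roots is $b_2/(c_v+\frac12)$, which lies in $(0,u_-^2)$ because $u_-^2>\gamma T_-$. So the other root satisfies $0<u_+<u_-$, and $g$ has exactly two zeros. The function $\bar P$ increases from $-\infty$ on $(0,u_+)$, decreases on $(u_+,u_-)$, and increases afterwards.

Choose $a_0<\bar P(u_-)<a_1<\bar P(u_+)<a_2$. The set $P^{a_1}$ does not meet $\{u=u_+\}$, and $P^{a_0}\subset\{u<u_+\}$. Hence the point $(u_-,T_-)$ defines a nonzero class in $H_0(P^{a_1},P^{a_0})$. The curve $T=Q(u)/c_v$, $0<u\le u_-$, joins this point to $P^{a_0}$ inside $P^{a_2}$, so \eqref{hom} holds. Theorem~\ref{thm:abstract} and Lemmas~\ref{lem:gas} and~\ref{lem:reg} yield $u$ and $T$, and we set $\rho=\rho_-u_-/u$.
\end{proof}

\section{Asymptotic stability and convergence rate}\label{sec:stab}

We turn to Theorem~\ref{thm:stab}. A profile of \eqref{psys} is determined by
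\[
 \bar u=u_--s(\bar\tau-\tau_-),\qquad \RF\bar\tau=-s^{-1}\big(p(\bar\tau)+s^2\bar\tau\big)'.
\]
Extend $p$ from a compact interval around $\tau_\pm$ to a smooth convex function on $\R$. Corollary~\ref{cor:scalar}, applied to $-\sgn(s)\bar\tau$, gives a monotone profile, which is therefore a profile for the original $p$. It is unique up to a shift by Lemma~\ref{lem:order}. From now on $\bar\tau$ and $\bar u$ are evaluated at $x-st$, so that $\partial_t\bar\tau\le0$.

We combine the antiderivative method of \cite{MN} with the effective velocity, which was used for strong shocks with ordinary viscosity by Vasseur and Yao \cite{VY} and by He and Huang \cite{HH}. Here this amounts to the ansatz
\[
 \tau=\bar\tau+\partial_xW,\qquad u=\bar u+\partial_xV+\RF W .
\]
It solves \eqref{psys} with the given initial data if
\begin{equation}\label{WV}
 \partial_tW=\partial_xV+\RF W,\qquad\partial_tV=-\big(p(\tau)-p(\bar\tau)\big),\qquad(W,V)|_{t=0}=(W_0,U_0-\cM W_0').
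\end{equation}
Let $N(t):=\|(W,V)(t)\|_{H^4}$. Since $\cM\partial_x$ has order $\alpha-1<1$, we have $N(0)\le CE_0$.

Apart from the term with $\RF$, the system for $(\partial_xW,\partial_xV)$ is hyperbolic, with symmetrizer $\operatorname{diag}(1,a(\tau))$, where $a:=-1/p'>0$. The extra term has constant coefficients, acts on the first component, and contributes with the good sign to every energy estimate. Also, $\partial_t\partial_xW\in H^1\subset L^\infty$ is controlled by $N$. So the usual iteration \cite[Chapter~2]{Majda} gives a local solution $(W,V)\in C([0,t_0];H^4)$, which can be continued as long as $N$ stays small. The computations below are justified by mollification, as in that reference.

We denote $\partial_t+s\partial_x$ by a dot. We shall estimate solutions of
\begin{equation}\label{XY}
 \partial_tX=\partial_xY+\RF X,\qquad\partial_tY=-\Pi
\end{equation}
in $H^m$, in the following two situations:
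\begin{equation}\label{cases}
 (X,Y,\Pi)=(W,V,p(\tau)-p(\bar\tau)),\ m\in\{1,4\};\qquad
 (X,Y,\Pi)=(\dot W,\dot V,p'(\tau)\partial_x\dot W),\ m=1 .
\end{equation}

\begin{lemma}\label{lem:energy}
There are $\gamma_0,\gamma_1,\delta_1>0$ such that, in each case of \eqref{cases} and as long as $N\le\delta_1$, the functional
\[
 \cF_m[X,Y]:=\frac{\gamma_0}2\int\big(X^2+a(\bar\tau)Y^2\big)\dd x+\frac12\sum_{\ell=1}^m\int\big(|\partial_x^\ell X|^2+a(\tau)|\partial_x^\ell Y|^2\big)\dd x-\gamma_1(X,\partial_xY)_{H^{m-1}}
\]
is equivalent to $\|(X,Y)\|_{H^m}^2$. With $\cD_m[X]:=\sum_{\ell=0}^m|\partial_x^\ell X|_{\alpha/2}^2$, it satisfies
\begin{equation}\label{energy}
 \ddt\cF_m[X,Y]+c\big(\cD_m[X]+\|\partial_xY\|_{H^{m-1}}^2\big)\le C\int|Y|\,|\partial_xW|\,|\partial_xX|\dd x .
\end{equation}
\end{lemma}

\begin{proof}
In each case of \eqref{cases}, Taylor's formula and the chain rule give
\[
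 |\Pi-p'(\bar\tau)\partial_xX|\le C|\partial_xW||\partial_xX|,\qquad
 \|\Pi\|_{H^{m-1}}+\sum_{\ell=1}^m\|\partial_x^\ell\Pi-p'(\tau)\partial_x^{\ell+1}X\|_{L^2}\le C\|\partial_xX\|_{H^{m-1}} .
\]
Since $a'=p''/(p')^2>0$ and $\partial_t\bar\tau\le0$, we have $\partial_ta(\bar\tau)\le0$ and $\partial_ta(\tau)\le CN$. These signs are the reason why the amplitude is unrestricted. Let $c_\theta=\cos(\theta\pi/2)>0$. Testing \eqref{XY} with $(X,a(\bar\tau)Y)$ gives
\begin{equation}\label{e0}
 \frac12\ddt\int\big(X^2+a(\bar\tau)Y^2\big)\dd x+c_\theta|X|_{\alpha/2}^2\le C\int|Y||\partial_xW||\partial_xX|\dd x .
\end{equation}
Next we differentiate \eqref{XY} $\ell$ times and test with $(\partial_x^\ell X,a(\tau)\partial_x^\ell Y)$. The terms of highest order cancel, and we obtain
\begin{multline}\label{e1}
 \frac12\ddt\sum_{\ell=1}^m\int\big(|\partial_x^\ell X|^2+a(\tau)|\partial_x^\ell Y|^2\big)\dd x+c_\theta\sum_{\ell=1}^m|\partial_x^\ell X|_{\alpha/2}^2\\
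 \le CN\|\partial_xY\|_{H^{m-1}}^2+C\|\partial_xY\|_{H^{m-1}}\|\partial_xX\|_{H^{m-1}} .
\end{multline}
As $1<\alpha<2$, Plancherel's theorem gives, for every $\delta>0$,
\begin{equation}\label{interp}
 \|\RF X\|_{H^{m-1}}^2\le C\cD_m[X],\qquad\|\partial_xX\|_{H^{m-1}}^2\le\delta\,\cD_m[X]+C_\delta|X|_{\alpha/2}^2 .
\end{equation}
Therefore
\begin{equation}\label{e2}
\begin{split}
 -\ddt(X,\partial_xY)_{H^{m-1}}&=-\|\partial_xY\|^2_{H^{m-1}}-(\RF X,\partial_xY)_{H^{m-1}}-(\partial_xX,\Pi)_{H^{m-1}}\\
 &\le-\tfrac12\|\partial_xY\|_{H^{m-1}}^2+C\cD_m[X].
\end{split}
\end{equation}
We add $\gamma_0$ times \eqref{e0}, \eqref{e1}, and $\gamma_1$ times \eqref{e2}. First we fix $\gamma_1$ so small that $C\gamma_1\le c_\theta/4$ and that $\cF_m$ is positive definite for all $\gamma_0\ge1$. By Young's inequality and \eqref{interp}, the last term of \eqref{e1} is at most
\[
 \tfrac18\gamma_1\|\partial_xY\|_{H^{m-1}}^2+\tfrac14c_\theta\cD_m[X]+C_{\gamma_1}|X|_{\alpha/2}^2 .
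\]
Choosing $\gamma_0$ large and then $\delta_1$ small gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For $(X,Y)=(W,V)$, the right-hand side of \eqref{energy} is at most $CN\cD_m[W]$. After decreasing $\delta_1$ we thus have
\begin{equation}\label{closed}
 \ddt\cF_m[W,V]+c\big(\cD_m[W]+\|\partial_xV\|_{H^{m-1}}^2\big)\le0\qquad\text{for }m=1,4 .
\end{equation}
For small $E_0$, the case $m=4$ keeps $N$ below $\delta_1$. So the solution is global, and
\begin{equation}\label{global}
 \sup_{t\ge0}N(t)^2+\int_0^\infty\big(\cD_4[W]+\|\partial_xV\|_{H^3}^2\big)\dd t\le CE_0^2 .
\end{equation}

Let $y(t):=\cF_1[\dot W,\dot V]$. By \eqref{WV} and \eqref{interp}, $y\le C(\cD_4[W]+\|\partial_xV\|_{H^3}^2)$ and $y\le CN^2$. Moreover, \eqref{energy} and Young's inequality give $y'\le C\|\partial_xW\|_{L^\infty}^2\,y$, and the coefficient is integrable in time by \eqref{global}. Hence $y(t)\le Cy(t')$ for $t'\le t$. Integrating over $t'\in[0,t]$ and using \eqref{global}, we find
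\[
 \|(\dot W,\dot V)(t)\|_{H^1}^2\le CE_0^2(1+t)^{-1}.
\]
Finally, we may compute $\ddt\cF_1[W,V]$ by applying the dot under the integral sign. It annihilates $\bar\tau$, and $\dot\tau=\partial_x\dot W$. So \eqref{interp} and \eqref{closed} with $m=1$ yield
\[
 \|\partial_xW\|_{L^2}^2\le C\cD_1[W]\le-C\ddt\cF_1[W,V]\le CN\|(\dot W,\dot V)\|_{H^1}\le CE_0^2(1+t)^{-1/2}.
\]
Since $\tau-\bar\tau=\partial_xW$ and $u-\bar u=\dot W-s\partial_xW$, the theorem follows.
\end{proof}

\appendix
\section{Riesz-Feller operators}\label{app}

For $1<\alpha<2$ and $|\theta|\le2-\alpha$ one has the representation
\begin{equation}\label{Levy}
 \RF w(x)=\int\big(w(x+\xi)-w(x)-w'(x)\xi\big)\nu(\xi)\dd\xi,\qquad
 \nu(\xi)=\frac{c_1\mathbf 1_{\xi>0}+c_2\mathbf 1_{\xi<0}}{|\xi|^{1+\alpha}},
\end{equation}
with $c_1,c_2\ge0$ and $c_1+c_2>0$. It extends $\RF$ to $C_b^2(\R)$; see \cite[Propositions~2.3 and~2.4]{AK} and \cite[Appendix~A]{AU}. Two integrations by parts give $\RF w(x)=\int w''(x+\xi)\cK(\xi)\dd\xi$. Thus, for compactly supported $\psi,\phi\in L^2$,
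\begin{equation}\label{kernel}
 \cB_0(\psi,\phi)=\int\psi\cdot(\cK*\phi)\dd x,\qquad\text{where }\cK(\xi):=\frac{\xi^2\nu(\xi)}{\alpha(\alpha-1)} .
\end{equation}
For $w'\in L^2$, Plancherel's theorem gives
\begin{equation}\label{Gagliardo}
 \iint|w(x+\xi)-w(x)|^2\nu(\xi)\dd\xi\dd x=c\,|w'|_{\alpha/2-1}^2 .
\end{equation}
For smooth $h$ and $w\in C_b^2$, formula \eqref{Levy} implies the identity behind the convexity inequality of \cite{DI,AU},
\begin{equation}\label{convex}
 \nabla h(w)\cdot\RF w=\RF h(w)-\int h\big(w(\cdot+\xi)|w\big)\nu(\xi)\dd\xi .
\end{equation}
Finally, the adjoint satisfies $\|(\RF)^*\chi_R\|_{L^1}=CR^{1-\alpha}$ by scaling.

\begin{proof}[Proof of Lemma~\ref{lem:diss} in case {\rm(I)}]
The closed convex hull of the range of $w$ is a compact subset of $\Omega$, on which $\nabla h$ is Lipschitz. By \eqref{Gagliardo}, $v:=\nabla h(w)$ satisfies $v'\in\cH$. Suppose first that $w\in C_b^\infty$. By \eqref{convex},
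\[
 \cB_0\big(w',(\chi_Rv)'\big)=-\int\chi_Rv\cdot\RF w\dd x=\iint\chi_R(x)\,h\big(w(x+\xi)|w(x)\big)\nu(\xi)\dd\xi\dd x+O(R^{1-\alpha}).
\]
By \eqref{Sob}, $|\chi_R'v|_{\alpha/2-1}\le CR^{-1/\beta}$. Together with \eqref{cutoff}, this shows that the left-hand side tends to $\cB_0(w',v')$. Fatou's lemma gives \eqref{diss} for $\eps=0$.

For general $w$ we apply this to mollifications $w_\delta$. Then $w_\delta'\to w'$ strongly and $(\nabla h(w_\delta))'\to v'$ weakly in $\cH$, and we use Fatou's lemma again. The contribution of $\eps$ is exactly $\eps\int w'\cdot v'\dd x$. The last assertion follows from $h(\tilde w|w)\ge\frac12c_h|\tilde w-w|^2$ and \eqref{Gagliardo}.
\end{proof}

The last lemma is a nonlocal form of the usual argument with Kato's inequality.

\begin{lemma}\label{lem:order}
For $n=1$, every profile of \eqref{eq:RF} is monotone, and any two profiles with the same speed and endstates are shifts of each other.
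\end{lemma}

\begin{proof}
The difference $z=w_1-w_2$ of two such profiles tends to zero at $\pm\infty$ and solves $\RF z=(\varphi z)'$ for some $\varphi\in C_b^\infty$. We apply \eqref{convex} with $h(z)=\sqrt{z^2+\delta^2}$, integrate against $\chi_R$, and let $\delta\to0$. Fatou's lemma gives
\[
 2\iint_{\{z(x)z(x+\xi)<0\}}\chi_R(x)|z(x+\xi)|\nu(\xi)\dd\xi\dd x\le\int|z|\,(\RF)^*\chi_R\dd x+\int\chi_R'\,\varphi|z|\dd x .
\]
The right-hand side tends to zero as $R\to\infty$. Since $\nu>0$ on at least one half-line, $z$ does not change sign.

In particular, $w_1(\cdot+\xi)-w_1$ has one sign for each $\xi$. Its integral is $\xi(u_+-u_-)$, so $w_1$ is monotone. The sets $\{\xi:w_1(\cdot+\xi)\ge w_2\}$ and $\{\xi:w_1(\cdot+\xi)\le w_2\}$ are closed, nonempty, and cover $\R$. Hence they intersect.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACD} F.~Achleitner, C.~M.~Cuesta, X.~Diez-Izagirre, Existence of undercompressive travelling waves of a non-local generalised Korteweg-de Vries-Burgers equation, \emph{Electron. J. Differential Equations} 2025, No.~45, 1--38.

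\bibitem{ACH} F.~Achleitner, C.~M.~Cuesta, S.~Hittmeir, Travelling waves for a non-local Korteweg-de Vries-Burgers equation, \emph{J. Differential Equations} 257 (2014), 720--758; addendum by C.~M.~Cuesta and F.~Achleitner, arXiv:1604.05931.

\bibitem{AHS} F.~Achleitner, S.~Hittmeir, C.~Schmeiser, On nonlinear conservation laws with a nonlocal diffusion term, \emph{J. Differential Equations} 250 (2011), 2177--2196.

\bibitem{AK} F.~Achleitner, C.~Kuehn, Traveling waves for a bistable equation with nonlocal diffusion, \emph{Adv. Differential Equations} 20 (2015), 887--936.

\bibitem{AU} F.~Achleitner, Y.~Ueda, Asymptotic stability of traveling wave solutions for nonlocal viscous conservation laws with explicit decay rates, \emph{J. Evol. Equ.} 18 (2018), 923--946.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

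\bibitem{BvdB} B.~H.~Bakker, J.~B.~van den Berg, Large fronts in nonlocally coupled systems using Conley-Floer homology, arXiv:1907.03861.

\bibitem{BBHY} B.~Barker, J.~C.~Bronski, V.~M.~Hur, Z.~Yang, Asymptotic stability of sharp fronts: Analysis and rigorous computation, arXiv:2112.04700.

\bibitem{BS} J.~L.~Bona, M.~E.~Schonbek, Travelling-wave solutions to the Korteweg-de Vries-Burgers equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 101 (1985), 207--226.

\bibitem{Chang} K.-C.~Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{Chmaj} A.~Chmaj, Existence of travelling waves in the fractional Burgers equation, \emph{Bull. Aust. Math. Soc.} 97 (2018), 102--109.

\bibitem{Conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{CS} C.~Conley, J.~Smoller, On the structure of magnetohydrodynamic shock waves, \emph{Comm. Pure Appl. Math.} 27 (1974), 367--375.

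\bibitem{Dold} A.~Dold, The fixed point transfer of fibre-preserving maps, \emph{Math. Z.} 148 (1976), 215--244.

\bibitem{DI} J.~Droniou, C.~Imbert, Fractal first-order partial differential equations, \emph{Arch. Ration. Mech. Anal.} 182 (2006), 299--331.

\bibitem{Gelfand} I.~M.~Gel'fand, Some problems in the theory of quasilinear equations, \emph{Uspekhi Mat. Nauk} 14 (1959), no.~2, 87--158.

\bibitem{Gilbarg} D.~Gilbarg, The existence and limit behavior of the one-dimensional shock layer, \emph{Amer. J. Math.} 73 (1951), 256--274.

\bibitem{Godunov} S.~K.~Godunov, An interesting class of quasilinear systems, \emph{Dokl. Akad. Nauk SSSR} 139 (1961), 521--523.

\bibitem{Han} S.~Han, Existence and uniqueness of viscous-dispersive shock profiles for the Navier-Stokes-Fourier-Korteweg system, arXiv:2610.16874.

\bibitem{HH} L.~He, F.~Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, arXiv:1910.08939.

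\bibitem{Majda} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{MN} A.~Matsumura, K.~Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 2 (1985), 17--25.

\bibitem{Mock} M.~S.~Mock, A topological degree for orbits connecting critical points of autonomous systems, \emph{J. Differential Equations} 38 (1980), 176--191.

\bibitem{SS} M.~Stanislavova, A.~G.~Stefanov, Asymptotic attraction with algebraic rates toward fronts of dispersive-diffusive Burgers equations, arXiv:2504.17745.

\bibitem{VY} A.~Vasseur, L.~Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier-Stokes equations with density dependent viscous coefficient, \emph{Commun. Math. Sci.} 14 (2016), 2215--2228.

\end{thebibliography}

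\end{document}
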